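\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Complete Monotonicity and the\\ Koumandos--Ruscheweyh Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm} \noindent{\bf Abstract.}
Let $s_n(z)$ be the $n$-th partial sum of the Taylor series of $(1-z)^{-\mu}$. For each $0<\rho\leq 1$, Koumandos and Ruscheweyh conjectured the exact range of $\mu$ for which $|\arg[(1-z)^{\rho}s_n(z)]|\leq \rho\pi/2$ holds in the unit disk for all $n$. We prove this conjecture for every $\rho$. More generally, for $0<\mu<1$ and every real $\tau$, we determine the supremum of $|\arg[(1-z)^{\tau}s_n(z)]|$ over $n$ and $z$. The proof treats the degree as a real variable. The complete monotonicity of $[\log\Gamma(x)]''$ then allows us to control all degrees by the two extreme cases $n=0$ and $n=\infty$. As applications, we obtain a family of sharp sine inequalities of Vietoris type, and sharp bounds for the partial sums of starlike functions and for sums of Gegenbauer polynomials.

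\section{Introduction}

This paper uses a completely monotonic interpolation to settle a conjecture on the partial sums of the binomial series. Here $f$ is called {\it completely monotonic} on an interval if $(-1)^jf^{(j)}\geq 0$ there for every $j\geq 0$. Chen, Guo and Wang \cite{cgw} obtained infinite families of inequalities for the Bernoulli numbers and the Catalan numbers by making the index a real variable and reading off signs from the logarithmic derivatives of the gamma and zeta functions. Our argument for a sequence of polynomials bears some resemblance to theirs.

For $0<\mu\leq 1$, let
\[
s_n(z)=\sum_{k=0}^n\frac{(\mu)_k}{k!}z^k,
\]
where $(\mu)_k=\mu(\mu+1)\cdots(\mu+k-1)$. For $0<\rho\leq 1$, let $\mu^*(\rho)$ be the unique solution $\mu\in(0,1]$ of
\begin{equation}\label{mustar}
\int_0^{(1+\rho)\pi}t^{\mu-1}\sin(t-\rho\pi)\,dt=0.
\end{equation}
In 2007, Koumandos and Ruscheweyh \cite{kr2} conjectured that for $0<\mu\leq\mu^*(\rho)$,
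\begin{equation}\label{KR1}
\left|\arg\left[(1-z)^{\rho}s_n(z)\right]\right|\leq\frac{\rho\pi}{2},\qquad |z|<1,\quad n\geq 0.
\end{equation}
They also proposed the weaker conjecture that in the same range,
\begin{equation}\label{KR2}
\re\left[(1-z)^{2\rho-1}s_n(z)\right]>0,\qquad |z|<1,\quad n\geq 0.
\end{equation}
Throughout, $\arg$ is the continuous branch vanishing at $z=0$, and $\Arg$ is the principal value.

The problem grew out of the inequalities of Vietoris \cite{vie} and their sharp extension by Koumandos \cite{kou}, which involves the constant $\mu^*(1/2)=0.6915\ldots$. For the smaller range $\mu\leq\rho$, inequality \eqref{KR1} follows from the work of Ruscheweyh and Salinas on stable functions, see \cite{rs}. In the full range, Koumandos and Ruscheweyh \cite{kr1,kr2} proved \eqref{KR1} for $\rho=1/2$ and \eqref{KR2} for $\rho=3/4$. Koumandos and Lamprecht \cite{kl1} proved \eqref{KR1} for $\rho=1/4$. Sangal and Swaminathan \cite{ss} treated a neighborhood of $\rho=1/3$, as well as \eqref{KR2} for $\rho=2/3$; their paper also reports on the earlier case $\rho=1/5$. These proofs rely on numerical estimates tied to the value of $\rho$. They use monotonicity properties of gamma quotients to estimate the coefficients $(\mu)_k/k!$, see also \cite{kl2}. To our knowledge, the conjectures have remained open apart from such special cases and the trivial case $\rho=1$.

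We prove both conjectures for all $\rho$. Let $\kappa=\kappa(\mu)$ be the inverse function of $\mu^*$. We show that for $0<\mu<1$ and every real $\tau$,
\begin{equation}\label{main}
\sup_{n\geq 1}\ \sup_{|z|<1}\left|\arg\left[(1-z)^{\tau}s_n(z)\right]\right|=\frac{\pi}{2}\bigl(\kappa+|\tau-\kappa|\bigr).
\end{equation}
The choices $\tau=\rho$ and $\tau=2\rho-1$ give \eqref{KR1} and \eqref{KR2}. No numerical computation is involved.

Our starting point is the classical expression of $(1-z)^\mu s_n(z)$ as an incomplete beta integral. On the unit circle it reduces the problem to the sign of one real integral, in which the degree may be any nonnegative real number. We show that the difference between this integral and its limit is completely monotonic in the degree, even after multiplication by a quadratic factor. Since the integral is elementary in degree zero, we obtain a bound for every degree.

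We then derive sharp inequalities for sine sums, for starlike functions of order greater than $1/2$, and for Gegenbauer polynomials. The paper ends with a conjecture on the maxima that occur in the proof.

\section{A Completely Monotonic Interpolation}

In this section, we introduce the interpolating integral, prove its complete monotonicity, and locate an angle at which it is nonpositive. Unless stated otherwise, we assume from now on that $0<\mu<1$. Set
\[
x_0=\frac{1+\mu}{2},\qquad w(\phi)=\left(2\sin\frac{\phi}{2}\right)^{\mu-1}\quad(0<\phi<2\pi).
\]
For $0\leq\alpha\leq\mu\pi$ and $x\geq x_0$, define
\begin{equation}\label{J}
J(\alpha,x)=\int_0^{\pi+\alpha}\left(2x\sin\frac{t}{2x}\right)^{\mu-1}\sin(t-\alpha)\,dt.
\end{equation}
The integral converges absolutely, because $t/x\leq(1+\mu)\pi/x_0=2\pi$. The partial sum $s_n$ will correspond to $x=n+x_0$. For $0\leq\alpha\leq\pi$, define
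\begin{equation}\label{L}
L(\alpha)=\int_0^{\pi+\alpha}t^{\mu-1}\sin(t-\alpha)\,dt,
\end{equation}
which corresponds to $x=\infty$.

\begin{theo}\label{cm}
For $0\leq\alpha\leq\mu\pi$ and $x\geq x_0$, let
\[
E(\alpha,x)=x^2\bigl(J(\alpha,x)-L(\alpha)\bigr).
\]
Then $E(\alpha,x)$ is positive, increasing in $\alpha$ and decreasing in $x$. Moreover, it is completely monotonic in $x$ on $(x_0,\infty)$.
\end{theo}

\proof Write $w(\phi)=\phi^{\mu-1}h(\phi)$. By the reflection formula,
\[
h(\phi)=\left[\Gamma\left(1+\frac{\phi}{2\pi}\right)\Gamma\left(1-\frac{\phi}{2\pi}\right)\right]^{1-\mu}.
\]
The function $[\log\Gamma]''$ is completely monotonic, with $(-1)^j[\log\Gamma]^{(j)}(1)=(j-1)!\,\zeta(j)$ for $j\geq 2$. Hence for $|\phi|<2\pi$,
\[
\log h(\phi)=(1-\mu)\sum_{k\geq 1}\frac{\zeta(2k)}{k}\left(\frac{\phi}{2\pi}\right)^{2k}.
\]
Exponentiating, we get $h(\phi)=1+\sum_{k\geq 1}c_k\phi^{2k}$ with all $c_k>0$.

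The first factor of the integrand in \eqref{J} equals $t^{\mu-1}h(t/x)$. It is integrable and dominates the partial sums of its series, so we may integrate term by term. This gives
\begin{equation}\label{series}
E(\alpha,x)=\sum_{k\geq 1}\frac{c_kM_k(\alpha)}{x^{2k-2}},\qquad
M_k(\alpha)=\int_0^{\pi+\alpha}t^{\mu+2k-1}\sin(t-\alpha)\,dt.
\end{equation}
Put $T=\pi+\alpha$ and $t=T-u$. An integration by parts yields
\begin{align*}
M_k(\alpha)&=\int_0^T(T-u)^{\mu+2k-1}\sin u\,du\\
&=(\mu+2k-1)\int_0^T(T-u)^{\mu+2k-2}(1-\cos u)\,du.
\end{align*}
For $k\geq 1$, the exponent $\mu+2k-2$ is positive. Thus $M_k(\alpha)$ is positive and increasing in $\alpha$. All the assertions now follow from \eqref{series}.\qed

The two extreme cases $x=x_0$ and $x=\infty$ are described by the next lemma.

\begin{lemm}\label{ends}
We have $J(\mu\pi,x_0)=0$. The function $L$ has exactly one zero $\kappa\pi$ in $[0,\pi]$. It is positive on $[0,\kappa\pi)$, negative on $(\kappa\pi,\pi]$ and convex on $[\kappa\pi,\pi]$. Furthermore,
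\begin{equation}\label{kappa}
\frac{\mu}{2}<\kappa<\mu.
\end{equation}
\end{lemm}

\proof Differentiation shows that
\[
\int_0^{\theta}e^{ix_0\phi}w(\phi)\,d\phi=\frac{1}{\mu}e^{i\mu\theta/2}\left(2\sin\frac{\theta}{2}\right)^{\mu},
\]
and the right side vanishes at $\theta=2\pi$. Therefore
\[
J(\mu\pi,x_0)=x_0^{\mu}\int_0^{2\pi}\sin(x_0\phi-\mu\pi)\,w(\phi)\,d\phi=0.
\]

Differentiating \eqref{L}, we find that $L'(\alpha)=-\int_0^{\pi+\alpha}t^{\mu-1}\cos(t-\alpha)\,dt$. It follows that
\begin{equation}\label{ode}
L''(\alpha)+L(\alpha)=(\pi+\alpha)^{\mu-1}
\end{equation}
and
\begin{equation}\label{wr}
L'(\alpha)\sin\alpha-L(\alpha)\cos\alpha=-\int_0^{\pi+\alpha}t^{\mu-1}\sin t\,dt<0,
\end{equation}
where the sign comes from the fact that $t^{\mu-1}$ is strictly decreasing. By \eqref{wr}, we have $L(0)>0>L(\pi)$, and $L(\alpha)/\sin\alpha$ is strictly decreasing on $(0,\pi)$. So $L$ has a unique zero $\kappa\pi$, with the stated signs on either side. By \eqref{ode}, $L''>0$ wherever $L\leq 0$.

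Theorem \ref{cm} gives $L(\mu\pi)<J(\mu\pi,x_0)=0$, so that $\kappa<\mu$. Finally, from $\int_0^\infty t^{\mu-1}e^{it}\,dt=\Gamma(\mu)e^{i\mu\pi/2}$ we obtain
\[
L\left(\frac{\mu\pi}{2}\right)=-\int_{\pi+\mu\pi/2}^{\infty}t^{\mu-1}\sin\left(t-\frac{\mu\pi}{2}\right)dt>0,
\]
since the arches of the integrand decrease in size and the first one is negative. Hence $\kappa>\mu/2$.\qed

The number $\kappa=\kappa(\mu)$ is related to $\mu^*$ as follows. Fix $0<\rho<1$ and consider
\[
(\rho\pi)^{-\mu}L(\rho\pi)=\int_0^{(1+\rho)\pi}\left(\frac{t}{\rho\pi}\right)^{\mu}\sin(t-\rho\pi)\,\frac{dt}{t}.
\]
This is strictly increasing in $\mu$, because $\log(t/(\rho\pi))$ and $\sin(t-\rho\pi)$ have the same sign on the interval of integration. It tends to $-\infty$ as $\mu\to 0$, and it is positive at $\mu=1$. Thus $\mu^*(\rho)<1$, and Lemma \ref{ends} shows that for $0<\mu<1$,
\begin{equation}\label{inverse}
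\mu\leq\mu^*(\rho)\iff L(\rho\pi)\leq 0\iff\kappa(\mu)\leq\rho.
\end{equation}
These conditions all hold when $\rho=1$, where $\mu^*(1)=1$.

We can now pass from the two extreme cases to an arbitrary $x$.

\begin{theo}\label{key}
Let $x\geq x_0$ and $q=x_0/x$. If $\alpha=\kappa\pi+(\mu-\kappa)\pi q^2$, then $J(\alpha,x)\leq 0$.
\end{theo}

\proof We have $\alpha=(1-q^2)\kappa\pi+q^2\mu\pi$. Since $L$ is convex on $[\kappa\pi,\mu\pi]$ and vanishes at $\kappa\pi$,
\[
L(\alpha)\leq q^2L(\mu\pi).
\]
By Theorem \ref{cm} and the equality $J(\mu\pi,x_0)=0$,
\[
J(\alpha,x)-L(\alpha)=\frac{E(\alpha,x)}{x^2}\leq\frac{E(\mu\pi,x_0)}{x^2}=-q^2L(\mu\pi).
\]
The theorem follows by adding these two inequalities.\qed

\section{The Argument of the Partial Sums}

In this section, we prove the main result and deduce the two conjectures from it.

\begin{theo}\label{sector}
Let $0<\mu<1$ and $\kappa=\kappa(\mu)$. For $n\geq 1$, the polynomial $s_n$ has no zeros in $|z|\leq 1$, and
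\begin{equation}\label{crit}
\left|\arg\left[(1-z)^{\kappa}s_n(z)\right]\right|<\frac{\kappa\pi}{2},\qquad |z|<1.
\end{equation}
Moreover, \eqref{main} holds for every real $\tau$, and the supremum is not attained.
\end{theo}

The proof rests on two lemmas about the curve traced by
\[
g(z)=(1-z)^{\mu}s_n(z)
\]
as $z$ runs over the unit circle. Fix $n\geq 1$, and put
\[
N=n+x_0,\qquad q=\frac{x_0}{N}=\frac{1+\mu}{2n+1+\mu}<\frac12,\qquad C=\frac{(\mu)_{n+1}}{n!}.
\]
Comparing coefficients, we see that $(1-z)s_n'(z)-\mu s_n(z)=-Cz^n$. Hence
\begin{equation}\label{gprime}
g'(z)=-Cz^n(1-z)^{\mu-1}.
\end{equation}
Integrating \eqref{gprime} along the radius from $0$, we get the incomplete beta integral
\begin{equation}\label{radial}
1-g(z)=Cz^{n+1}\int_0^1u^n(1-uz)^{\mu-1}\,du,\qquad |z|\leq 1.
\end{equation}
Integrating instead along the circle from $z=1$, where $g$ vanishes, and using $1-e^{i\phi}=2\sin(\phi/2)\,e^{i(\phi-\pi)/2}$, we get
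\begin{equation}\label{circular}
g(e^{i\theta})=Ce^{-i\mu\pi/2}\int_0^{\theta}e^{iN\phi}w(\phi)\,d\phi,\qquad 0\leq\theta\leq\pi.
\end{equation}

The first lemma says that the curve spirals inward around the point $1$.

\begin{lemm}\label{spiral}
For $0\leq\theta\leq\pi$, we can write $g(e^{i\theta})=1-r(\theta)e^{i\omega(\theta)}$, where $r>0$ and $\omega$ are continuous, $r(0)=1$, $\omega(0)=0$, and
\begin{equation}\label{omega}
(n+1)\theta\leq\omega(\theta)\leq N\theta+\frac{(1-\mu)\pi}{2}.
\end{equation}
The function $r$ is strictly decreasing. Consequently, $\re g(z)>0$ for $|z|\leq 1$, $z\neq 1$.
\end{lemm}

\proof Let $z=e^{i\theta}$ and $I(\theta)=1-g(z)$, so that $I(0)=1$. For $0<\theta<\pi$ and $0<u<1$, we have
\begin{equation}\label{angles}
-\frac{\pi-\theta}{2}=\Arg(1-z)<\Arg(1-uz)<0.
\end{equation}
Therefore the integral in \eqref{radial} is nonzero, and its principal argument lies in $[0,(1-\mu)(\pi-\theta)/2]$. This also holds for $\theta=0$ and $\theta=\pi$, where the integral is positive. Adding $(n+1)\theta$ to this argument defines a continuous function $\omega$ satisfying \eqref{omega}.

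By \eqref{gprime} and \eqref{radial},
\[
\frac{I(\theta)}{I'(\theta)}=-i\int_0^1u^n\left(\frac{1-z}{1-uz}\right)^{1-\mu}du,\qquad 0<\theta<\pi.
\]
In view of \eqref{angles}, the integrand has negative imaginary part. So $I/I'$ has negative real part, and hence $r'/r=\re(I'/I)<0$.

Since $g(\bar z)=\overline{g(z)}$, we have $|1-g|<1$ on the unit circle except at $z=1$. By the maximum principle, the same inequality holds inside the circle. This gives $\re g>0$.\qed

For $0<\theta\leq\pi$, let
\[
\Theta(\theta)=\Arg g(e^{i\theta})\in\left(-\frac{\pi}{2},\frac{\pi}{2}\right),\qquad m_n=\sup_{0<\theta\leq\pi}\Theta(\theta).
\]
The second lemma estimates $m_n$ by means of the results of Section 2.

\begin{lemm}\label{overshoot}
The sequence $\{m_n\}_{n\geq 1}$ is strictly decreasing, and
\begin{equation}\label{mn}
\left(\kappa-\frac{\mu}{2}\right)\pi<\Theta\left(\frac{(1+\kappa)\pi}{N}\right)\leq m_n\leq\left(\kappa-\frac{\mu}{2}\right)\pi+(\mu-\kappa)\pi q^2.
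\end{equation}
\end{lemm}

\proof Let $\mu\pi/2\leq\alpha\leq\mu\pi$, and set
\[
V(\theta)=\int_0^{\theta}\sin(N\phi-\alpha)\,w(\phi)\,d\phi.
\]
By \eqref{circular}, $V(\theta)$ has the same sign as $\sin(\Theta(\theta)+\mu\pi/2-\alpha)$. The angle $\Theta(\theta)+\mu\pi/2-\alpha$ lies in $(-\pi,\pi/2)$. Thus for $0<\theta\leq\pi$,
\begin{equation}\label{sign}
\Theta(\theta)\leq\alpha-\frac{\mu\pi}{2}\iff V(\theta)\leq 0.
\end{equation}

Put $\theta_1=(\pi+\alpha)/N$. Then $\theta_1\leq 2\pi q<\pi$ and $V(\theta_1)=N^{-\mu}J(\alpha,N)$. The function $V$ starts at $0$, decreases on $[0,\alpha/N]$, and increases on $[\alpha/N,\theta_1]$. On $[\theta_1,\pi]$, the weight $w$ is decreasing and the first arch of the sine is negative, so that $V(\theta)\leq V(\theta_1)$ there. Hence $V\leq\max\{0,V(\theta_1)\}$ on $[0,\pi]$. Together with \eqref{sign}, this shows that
\begin{equation}\label{equiv}
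m_n\leq\alpha-\frac{\mu\pi}{2}\iff J(\alpha,N)\leq 0.
\end{equation}

By \eqref{kappa}, every $\alpha\in[\kappa\pi,\mu\pi]$ is admissible here. The upper bound in \eqref{mn} follows from \eqref{equiv} and Theorem \ref{key}. For $\alpha=\kappa\pi$, Theorem \ref{cm} gives $J(\kappa\pi,N)>L(\kappa\pi)=0$. So $V(\theta_1)>0$, and the lower bound follows from \eqref{sign}.

Finally, take $\alpha=m_n+\mu\pi/2$, which lies in $(\kappa\pi,\mu\pi)$ by \eqref{mn}. Theorem \ref{cm} and \eqref{equiv} give $J(\alpha,N+1)<J(\alpha,N)\leq 0$. By continuity, $J(\alpha',N+1)<0$ for some $\alpha'\in(\kappa\pi,\alpha)$. Applying \eqref{equiv} to $n+1$, we get $m_{n+1}<m_n$.\qed

With these lemmas in hand, we turn to the main theorem.

\noindent{\it Proof of Theorem \ref{sector}.} Lemma \ref{spiral} and the inequality $s_n(1)>0$ show that $s_n$ has no zeros in the closed disk. For every real $\tau$, we have
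\begin{equation}\label{harm}
\arg\left[(1-z)^{\tau}s_n(z)\right]=\Arg g(z)+(\tau-\mu)\Arg(1-z).
\end{equation}
This is a bounded harmonic function in the disk. It vanishes at $0$, extends continuously to the circle except at $z=1$, and changes sign under complex conjugation. By the maximum principle, \eqref{crit} will follow once we show that
\[
\Psi(\theta)=\Theta(\theta)+(\mu-\kappa)\frac{\pi-\theta}{2}
\]
satisfies $|\Psi(\theta)|\leq\kappa\pi/2$ for $0<\theta\leq\pi$. We shall use \eqref{mn} in the form
\begin{equation}\label{mn2}
0<m_n\leq\frac{\kappa\pi}{2}-(\mu-\kappa)\pi\left(\frac12-q^2\right).
\end{equation}

We begin with the upper bound. If $\theta\leq\pi q$, then \eqref{omega} gives
\[
0<\omega(\theta)\leq x_0\pi+\frac{(1-\mu)\pi}{2}=\pi.
\]
Thus $\im g(e^{i\theta})\leq 0$, that is, $\Theta(\theta)\leq 0$. By \eqref{kappa}, we get $\Psi(\theta)\leq(\mu-\kappa)\pi/2<\kappa\pi/2$. If $\theta>\pi q$, then \eqref{mn2} and $q<1/2$ give
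\[
\Psi(\theta)\leq m_n+(\mu-\kappa)\frac{\pi(1-q)}{2}\leq\frac{\kappa\pi}{2}-(\mu-\kappa)\pi q\left(\frac12-q\right)<\frac{\kappa\pi}{2}.
\]

For the lower bound, suppose first that $\omega(\theta)\leq\pi$. Then $(n+1)\theta\leq\pi$ by \eqref{omega}, so every term of $s_n(e^{i\theta})$ has nonnegative imaginary part. The number $\Theta(\theta)+\mu(\pi-\theta)/2$ is an argument of $s_n(e^{i\theta})$ lying in $(-\pi/2,\pi)$, and hence it is nonnegative. It follows that
\[
\Psi(\theta)\geq-\kappa\,\frac{\pi-\theta}{2}>-\frac{\kappa\pi}{2}.
\]

Suppose next that $\omega(\theta)>\pi$. We claim that $\Theta(\theta)\geq-m_n$. We may assume that $\Theta(\theta)<0$. Then $\sin\omega(\theta)>0$, and so $\omega(\theta)>2\pi$. As $\omega$ is continuous and $\omega(0)=0$, there is $\theta'\in(0,\theta)$ such that $\pi<\omega(\theta')<2\pi$ and $\omega(\theta')\equiv-\omega(\theta)\pmod{2\pi}$. By Lemma \ref{spiral}, $r(\theta)<r(\theta')<1$. Therefore
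\[
-\tan\Theta(\theta)=\frac{r(\theta)\sin\omega(\theta)}{1-r(\theta)\cos\omega(\theta)}
<\frac{r(\theta')\sin\omega(\theta)}{1-r(\theta')\cos\omega(\theta)}=\tan\Theta(\theta').
\]
Thus $-\Theta(\theta)<\Theta(\theta')\leq m_n$, as claimed. By \eqref{mn2}, we obtain $\Psi(\theta)\geq-m_n>-\kappa\pi/2$. This proves \eqref{crit}.

It remains to prove \eqref{main}. Since $|\Arg(1-z)|<\pi/2$ in the disk, \eqref{crit} implies that
\[
\left|\arg\left[(1-z)^{\tau}s_n(z)\right]\right|<\frac{\pi}{2}\bigl(\kappa+|\tau-\kappa|\bigr)=\max\left\{\frac{\tau\pi}{2},\ \kappa\pi-\frac{\tau\pi}{2}\right\}.
\]
For fixed $n$, the left side tends to $|\tau|\pi/2$ as $z\to 1$ along the circle. On the other hand, let $\theta=(1+\kappa)\pi/N$. By \eqref{mn}, the value of \eqref{harm} at $z=e^{i\theta}$ exceeds
\[
\left(\kappa-\frac{\mu}{2}\right)\pi+(\mu-\tau)\frac{\pi-\theta}{2},
\]
which tends to $\kappa\pi-\tau\pi/2$ as $n\to\infty$. These boundary values are limits of interior values, so \eqref{main} follows.\qed

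\begin{coro}\label{conj}
Let $0<\rho\leq 1$. Inequalities \eqref{KR1} and \eqref{KR2} hold for $0<\mu\leq\mu^*(\rho)$. If $\mu^*(\rho)<\mu<1$, then each of them fails for some $n$ and $z$.
\end{coro}

\proof The case $n=0$ is clear. If $\mu=\mu^*(\rho)=1$, then $\rho=1$, and both inequalities follow from $(1-z)s_n(z)=1-z^{n+1}$.

Let $\mu<1$. For $\tau=\rho$, the right side of \eqref{main} is at most $\rho\pi/2$ if and only if $\kappa\leq\rho$. For $\tau=2\rho-1$, it equals $\frac{\pi}{2}\max\{2\rho-1,\,1+2\kappa-2\rho\}$, which is at most $\pi/2$ if and only if $\kappa\leq\rho$. Since the supremum is not attained, the corollary follows from \eqref{inverse}.\qed

\section{Trigonometric Sums and Starlike Functions}

In this section, we give some consequences of Theorem \ref{sector}. Koumandos and Ruscheweyh \cite{kr2} pointed out that their conjecture has applications of these kinds. We include the short deductions.

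We first consider sine sums. The case $\rho=1$ of the following theorem contains Fej\'er's inequality $\sum_{k=0}^n\sin(2k+1)\theta\geq 0$, and the case $\rho=1/2$ corresponds to the inequalities of Vietoris and Koumandos.

\begin{theo}
Let $0<\rho\leq 1$ and $0<\mu\leq\mu^*(\rho)$. If $b_0,\ldots,b_n$ are nonnegative and $(k+1)b_{k+1}\leq(k+\mu)b_k$ for $0\leq k<n$, then
\begin{equation}\label{sine}
\sum_{k=0}^nb_k\sin\bigl((2k+\rho)\theta\bigr)\geq 0,\qquad 0\leq\theta\leq\pi.
\end{equation}
If $\mu^*(\rho)<\mu<1$ and $b_k=(\mu)_k/k!$, then \eqref{sine} fails for all sufficiently large $n$.
\end{theo}

\proof Let $0<\theta<\pi$ and $z=e^{2i\theta}$, so that $\Arg(1-z)=\theta-\pi/2$. Passing to the boundary in \eqref{KR1}, we see that for every $j\geq 0$, the number $e^{i\rho\theta}s_j(z)$ lies in the closed sector between the directions $0$ and $\rho\pi$. In particular, its imaginary part is nonnegative. The hypothesis says that $k!\,b_k/(\mu)_k$ is nonnegative and nonincreasing. By summation by parts, $\sum_{k=0}^nb_kz^k$ is a nonnegative linear combination of $s_0(z),\ldots,s_n(z)$. This proves \eqref{sine}, the endpoints being covered by continuity.

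For the last assertion, take $T=(1+\rho)\pi$ and $\theta=\pi-T/(2n)$. Since $b_k\sim k^{\mu-1}/\Gamma(\mu)$, the sum in \eqref{sine} multiplied by $\Gamma(\mu)n^{-\mu}$ tends to
\[
\int_0^1u^{\mu-1}\sin(\rho\pi-Tu)\,du=-T^{-\mu}L(\rho\pi),
\]
which is negative by \eqref{inverse}.\qed

We next consider starlike functions. For $\gamma<1$, let $\mathcal S_\gamma$ be the class of functions $p(z)=z+\cdots$ holomorphic in the unit disk with $\re(zp'(z)/p(z))>\gamma$. Write $*$ for the coefficientwise product of power series. We use the following convolution theorem of Ruscheweyh \cite[Chapter 2]{rus}. Suppose that $G(z)=z+\cdots$ satisfies $G*z(1-z)^{2\gamma-2}\in\mathcal S_\gamma$, that $p\in\mathcal S_\gamma$, and that $F$ is holomorphic in the disk. Then $G*p\in\mathcal S_\gamma$, and the values of $(G*(pF))/(G*p)$ lie in the closed convex hull of the range of $F$.

\begin{theo}\label{star}
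Let $0<\mu<1$ and $\kappa=\kappa(\mu)$. Assume that $f(z)=\sum_{k\geq 0}f_kz^k$ satisfies $zf(z)\in\mathcal S_{1-\mu/2}$, and set
\[
S_n(z)=\sum_{k=0}^nf_kz^k,\qquad \tilde f(z)=\sum_{k\geq 0}\frac{(\kappa)_k}{(\mu)_k}f_kz^k.
\]
Then for $n\geq 1$ and $|z|<1$,
\[
\left|\arg\frac{S_n(z)}{\tilde f(z)}\right|<\frac{\kappa\pi}{2}\qquad\mbox{and}\qquad|\arg S_n(z)|<\kappa\pi.
\]
Neither constant can be decreased.
\end{theo}

\proof Let $\gamma=1-\mu/2$ and $G(z)=z\sum_{k\geq 0}k!\,f_kz^k/(\mu)_k$. Then $G*z(1-z)^{-\mu}=zf(z)\in\mathcal S_\gamma$. Since $\kappa<\mu$, the function $p(z)=z(1-z)^{-\kappa}$ belongs to $\mathcal S_\gamma$. Taking $F(z)=(1-z)^{\kappa}s_n(z)$, we have
\[
\frac{G*(pF)}{G*p}=\frac{S_n}{\tilde f}.
\]
By \eqref{crit} and the convolution theorem, this quotient takes its values in the closed sector of half-angle $\kappa\pi/2$ about the positive axis. Taking instead $p(z)=z$ and $F(z)=(1-z)^{-\kappa}$, we see that the same is true of $\tilde f$. Both functions equal $1$ at the origin, so by the open mapping theorem their values lie in the open sector. The two inequalities follow. For $f(z)=(1-z)^{-\mu}$, they are sharp by \eqref{main} with $\tau=\kappa$ and $\tau=0$.\qed

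For example, let $C_k^{\lambda}(x)$ be the Gegenbauer polynomials, with generating function $f(z)=(1-2xz+z^2)^{-\lambda}$. For $x=\cos t$, we have
\[
\re\frac{zf'(z)}{f(z)}=\lambda\re\left(\frac{ze^{it}}{1-ze^{it}}+\frac{ze^{-it}}{1-ze^{-it}}\right)>-\lambda.
\]
So Theorem \ref{star} applies with $\mu=2\lambda$, and $x=1$ gives the extremal function. The case $\kappa(2\lambda)=1/2$ of the resulting bound is due to Koumandos and Ruscheweyh \cite{kr1}.

\begin{coro}
For $0<\lambda<1/2$, $-1\leq x\leq 1$, $n\geq 1$ and $|z|<1$, we have
\[
\left|\arg\sum_{k=0}^nC_k^{\lambda}(x)z^k\right|<\kappa(2\lambda)\,\pi,
\]
and the constant is best possible for every such $\lambda$.
\end{coro}

We close with a question about the numbers $m_n$. By Lemma \ref{overshoot}, they decrease strictly to $(\kappa-\mu/2)\pi$, with an error of order at most $n^{-2}$. They are determined by the sign of $J(\alpha,n+x_0)$, and $J(\alpha,x)-L(\alpha)$ is completely monotonic in $x$. We conjecture that they inherit this property, namely, that $(-1)^j\Delta^jm_n>0$ for all $j\geq 0$ and $n\geq 1$, where $\Delta m_n=m_{n+1}-m_n$. Lemma \ref{overshoot} proves this only for $j\leq 1$.

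\end{document}
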